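\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\XX{\mathbb{X}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Tb{{}^{\mathrm b}T}
\newcommand\WFb{\mathrm{WF}_{\mathrm b}}
\newcommand\Psib{\Psi_{\mathrm b}}
\newcommand\sH{\mathsf{H}}
\newcommand\bD{\mathbf{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Op{\operatorname{Op}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\jx{\langle\xi\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[A maximum principle for singularities at corners]
{A maximum principle for the singularities of differential forms at corners}
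\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem on the propagation of singularities
for the wave equation on differential forms, with relative or absolute
boundary conditions, on a Lorentzian manifold with corners. One commutator
estimate yields a maximum principle on the b-wave front set, valid at normal
and at tangential points of every boundary face, and Euler's polygon method
turns this principle into rays. The behavior at diffractive points of
boundary hypersurfaces is obtained from a Morawetz identity, without a
parametrix.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an $n$-dimensional $C^\infty$ manifold with corners, carrying a
Lorentz metric of signature $(1,n-1)$ with dual metric $H$. We assume that
the proper boundary faces are time-like, that is, $H$ is negative definite
on their conormal bundles. The metric defines an indefinite pointwise
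pairing $(.,.)_H$ of forms, its integral $\langle.,.\rangle_H$, and the
codifferential $d^*$.

A form $u$ satisfies the relative boundary condition if $\nu\wedge u=0$ on
each boundary hypersurface, $\nu$ being the conormal, and the absolute one
if $\iota_\nu u=0$. We mark these conditions by the subscripts $R$ and $A$.
For $u\in H^1_{R,\loc}(X;\Lambda X)$, $\Box u$ is the functional
\begin{equation}\label{eq:box}
\langle\Box u,v\rangle_H=\langle du,dv\rangle_H+\langle d^*u,d^*v\rangle_H
\end{equation}
on compactly supported $v\in H^1_R(X;\Lambda X)$, and likewise for $A$.

Near a point of codimension $k\geq0$ we use coordinates
$z=(x,y)\in\XX=[0,\infty)^k\times\RR^{n-k}$ centered at that point.
Covectors are written $\xi\cdot dx+\zeta\cdot dy$, and elements of the
b-cotangent bundle $\Tb^*X$ are written
$\sum\sigma_j\,dx_j/x_j+\zeta\cdot dy$. The natural map
$\pi:T^*X\to\Tb^*X$ is given by $\sigma_j=x_j\xi_j$. With
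$p(\alpha)=H(\alpha,\alpha)$ and $o$ the zero section, put
$$
\Sigma=p^{-1}(0)\setminus o,\qquad\dot\Sigma=\pi(\Sigma),\qquad
\Sigma_q=\Sigma\cap\pi^{-1}(q).
$$
Let $\sH_p$ be the Hamilton vector field of $p$. For a function $\phi$ on
$\Tb^*X$ we abbreviate $\sH_p(\pi^*\phi)$ to $\sH_p\phi$.

\begin{Def}\label{def:gbb}
A {\em ray} is a continuous map $\gamma$ from an interval to $\dot\Sigma$
such that
\begin{equation}\label{eq:ray}
\liminf_{t\to t_0}\frac{\phi(\gamma(t))-\phi(\gamma(t_0))}{t-t_0}
\geq\inf_{\Sigma_{\gamma(t_0)}}\sH_p\phi
\end{equation}
for all $t_0$ and all real $\phi\in C^\infty(\Tb^*X)$. A ray is a
{\em generalized broken bicharacteristic} (GBB) if, near each time at which
it lies over the interior of a boundary hypersurface, it is a generalized
bicharacteristic of Melrose and Sj\"ostrand. We recall the latter notion in
Section~\ref{sec:prop}.
\end{Def}

Let $\Psib^m$ denote the b-pseudodifferential operators of order $m$ on
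$\Lambda X$ with compactly supported kernels \cite{MP}.

\begin{Def}
A point $q\in\Tb^*X\setminus o$ lies outside $\WFb^{1,m}(u)$ if
$Au\in H^1$ for some $A\in\Psib^m$ which is elliptic at $q$. It lies
outside $\WFb^{-1,m}(f)$ if some such $A$ preserves the boundary conditions
and $|\langle f,Av\rangle_H|\leq C\|v\|_{H^1}$ for smooth $v$ satisfying
them. For $m=\infty$ one takes the closure of the union over finite $m$;
equivalently, one tests for conormal regularity with a single operator of
order $0$.
\end{Def}

Our aim is a simple proof of the following result.

\begin{thm}[Vasy {\cite[Theorem~1.3]{V3}}]\label{thm:main}
Let $u\in H^1_{R,\loc}(X;\Lambda X)$, $\Box u=f$ and
$m\in\RR\cup\{\infty\}$. Then
$$
Z=\WFb^{1,m}(u)\setminus\WFb^{-1,m+1}(f)
$$
is contained in $\dot\Sigma$, and it is a union of GBB which are maximally
extended in $\dot\Sigma\setminus\WFb^{-1,m+1}(f)$. The same is true for
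absolute boundary conditions.
\end{thm}

For smooth boundaries the scalar theorem is due to Melrose and Sj\"ostrand
\cite{MS}, following the parametrices of Melrose \cite{M} and Taylor
\cite{T} at diffractive points. Systems were treated by Taylor \cite{T} and
Ivrii \cite{I}. With corners, Lebeau \cite{L} proved the analytic scalar
theorem, and Vasy proved the smooth one, first for scalar boundary
conditions \cite{V1,V2} and then for forms \cite{V3}.

The proof in \cite{V3}, the only one we know of, has separate commutator
arguments at normal and tangential points. The tangential one follows the
wave front set for a time $\delta$ with an error $O(\delta^2)$. This needs a
commutant with two coupled small scales, and a quantitative bound for normal
derivatives near the glancing set. Both arguments are completed as in
\cite{V1}, and rays are then built by the method of Melrose, Sj\"ostrand and
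Lebeau. The last condition of Definition~\ref{def:gbb} comes from the theory
for smooth boundaries.

We replace the two estimates by one qualitative statement:
\begin{equation}\label{eq:max}
\phi|_Z\ \text{has a local maximum at}\ q\quad\Longrightarrow\quad
\min_{\Sigma_q}\sH_p\phi\leq0\leq\max_{\Sigma_q}\sH_p\phi.
\end{equation}
Its proof only requires the positivity of a matrix {\em at the single point
$q$}. There are no scales to balance, no coordinates adapted to the metric
or the flow at a corner, and no separate estimate for normal derivatives.
Applying \eqref{eq:max} to distance functions produces rays in $Z$ in a few
lines, over all faces at once. We also prove the condition at diffractive
points directly, so no propagation or elliptic regularity theorem is quoted.
The microlocal facts which we use without proof are the mapping properties
of b-operators stated before Lemma~\ref{lemma:wf}, and the semiclassical
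calculus on Euclidean space.

Several ingredients come from earlier work. The use of b-operators on the
form domain, the reduction in Lemma~\ref{lemma:model} (see also \cite{MTV}),
the function $\sum\sigma_j$ at normal points, and the cutoff $e^{-M/t}$ all
appear in \cite{V1,V2,V3}. Propagation estimates with a general weight go
back to Ivrii \cite{I}. Describing invariant sets through their exterior
normals is the idea of Bony \cite{Bo} and Brezis \cite{Br}, and is familiar
in propagation problems; compare \cite{S} and \cite[Chapter~24]{H}. The
polygon construction is the proximal aiming of \cite[Chapter~4]{CLSW}. Our
functional $\mu$ imitates a defect measure \cite{GL,BL}; for the propagation
of supports of such measures without uniqueness of trajectories see
\cite{BDL}. The multiplier in Lemma~\ref{lemma:morawetz} is of Morawetz type
\cite{Mo}, placed at the Airy scale, which also governs Tataru's trace
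estimates \cite{Ta}.

Section~\ref{sec:idea} reduces the problem to a local model.
Section~\ref{sec:comm} turns the equation into a few rules for symbols.
These give elliptic regularity in Section~\ref{sec:ell} and \eqref{eq:max}
in Section~\ref{sec:max}. Section~\ref{sec:diff} treats diffractive points,
and is only needed to pass from rays to GBB. The theorem is proved in
Section~\ref{sec:prop}, and Section~\ref{sec:other} lists other problems
covered by the proof.

\section{Setup and idea of the proof}\label{sec:idea}
The set $Z$ is closed in the open set
$\Omega=(\Tb^*X\setminus o)\setminus\WFb^{-1,m+1}(f)$. We take $m<\infty$
until the end of Section~\ref{sec:prop}. The locally defined Hodge star
exchanges the two boundary problems and preserves wave front sets. Since the
equation is only used locally, we consider relative boundary conditions.

In a chart, trivialize $\Lambda X$ by the wedge products $dz_I$ of the
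coordinate differentials. The boundary condition says that $u_I=0$ on
$x_j=0$ whenever $dx_j$ is not a factor of $dz_I$. Let
$V\subset H^1(\XX;\Cx^{2^n})$ be defined by these conditions. Smooth
elements are dense in $V$, as one sees by odd or even reflection of each
component and mollification. We write $\langle.,.\rangle$ and $\|.\|$ for
the Euclidean $L^2$ product and norm, $V^*$ for the antidual of $V$, and
$D_j=-\imath\pa_{z_j}$.

\begin{lemma}\label{lemma:model}
Without changing the wave front sets near the origin, we may assume that
$u\in V$, $f\in V^*$ and
\begin{equation}\label{eq:model}
Q(u,v)+L(u,v)=\langle f,v\rangle\quad(v\in V),\qquad
Q(u,v)=\sum_{i,j}\langle H^{ij}GD_iu,D_jv\rangle.
\end{equation}
Here $G(z)$ is a Hermitian matrix, positive definite near the origin, each
term of the sesquilinear form $L$ contains at most one derivative, and all
coefficients are smooth with compact support.
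\end{lemma}

\begin{proof}
Let $e_i=dz_i\wedge$, a constant matrix, and let $\iota_i$ be its
$H$-adjoint. Then $e_j\iota_i+\iota_ie_j=H^{ij}$, $d=\sum e_i\pa_i$, and
$d^*=-\sum\iota_i\pa_i$ up to order zero. Up to terms allowed in $L$, the
integrand of \eqref{eq:box} is therefore
$$
\sum H^{ij}(\pa_iu,\pa_jv)_H+\sum S_{ij}(\pa_iu,\pa_jv),\qquad
S_{ij}(w,w')=(e_iw,e_jw')_H-(e_jw,e_iw')_H.
$$
For smooth $u,v\in V$, integrate the second sum by parts in $z_j$. The
second derivatives cancel because $S_{ij}=-S_{ji}$. The boundary term on
$x_j=0$ is $\sum_{i\neq j}S_{ij}(\pa_iu,v)$, which vanishes because
$e_jv=e_j\pa_iu=0$ there. So the second sum can be included in $L$, and by
density this remains true for $H^1$ forms.

The $dx_j$ span a negative definite space, so near the origin there is a
time-like one-form orthogonal to all of them. Let $J$ be $1$ on this
one-form and $-1$ on its orthocomplement, and extend $J$ multiplicatively to
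$\Lambda X$. Then $(.,J.)_H$ is positive definite, and $J=J^{-1}$ preserves
the boundary conditions since $Jdx_j=-dx_j$. Replace $v$ by $Jv$, and let
$G$ be the matrix of $(.,J.)_H$ times the metric density. Finally, cut off
$u$ and the coefficients, and define the new $f$ by \eqref{eq:model}.
\end{proof}

Let $q$ lie over the origin, with $\sigma(q)=0$. Since the faces are
time-like, completing the square gives
\begin{equation}\label{eq:fiber}
p=\rho-|\xi-\bar\xi|_0^2\quad\text{on }\pi^{-1}(q),
\end{equation}
with $\rho\in\RR$, $\bar\xi\in\RR^k$ and a Euclidean norm $|.|_0$. A point
$q\in\dot\Sigma$ is {\em glancing} if $\rho=0$, so that $\Sigma_q$ is a
point; this includes the case $k=0$. Otherwise $\rho>0$, $\Sigma_q$ is an
ellipsoid, and $q$ is {\em hyperbolic}. For the same reason
$|\xi|\leq C|\zeta|$ on $\Sigma$ near the origin. Hence
$\pi:\Sigma\to\Tb^*X\setminus o$ is proper, and $\dot\Sigma$ is closed.

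A {\em quadratic symbol} is a polynomial
$$
E=\sum_{i,j=0}^kE_{ij}\xi_i\xi_j,\qquad\xi_0=1,
$$
whose coefficients $E_{ij}=E_{ji}$ are Hermitian matrices depending smoothly
on $(x,y,\sigma,\zeta)$. Here $\xi$ and $\sigma$ are independent variables.
Positivity and inequalities for quadratic symbols always refer to the block
matrix $(E_{ij})$; the identity block matrix corresponds to
$\jx^2=1+|\xi|^2$. For $E=p$ or $pG$ and a real function $a$ on $\Tb^*\XX$,
define the quadratic symbol
$$
\{E,a\}=\sum_{j=1}^k\big(\pa_{\xi_j}E\,(\pa_{x_j}a+\xi_j\pa_{\sigma_j}a)
-x_j\pa_{x_j}E\,\pa_{\sigma_j}a\big)
+\pa_\zeta E\cdot\pa_ya-\pa_yE\cdot\pa_\zeta a.
$$
Setting $\sigma_j=x_j\xi_j$ turns $\{p,a\}$ into $\sH_pa$, and
\begin{equation}\label{eq:bracket}
\{pG,a\}=\{p,a\}G-p\,\pa_yG\cdot\pa_\zeta a\quad\text{at }x=0.
\end{equation}

The idea is as follows. A commutator with a function of $\phi$ controls
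$\{pG,\phi\}$, and the equation allows us to add any {\em scalar} multiple
of $pG$. So to exclude a maximum of $\phi|_Z$ at $q$, it is enough to make
$\pm\{pG,\phi\}+\lambda pG$ positive definite at $q$. The matrix $G$, which
cannot in general be made constant at a corner, contributes the last term
of \eqref{eq:bracket}. At a glancing point $-pG$ is semidefinite, and a
large multiple of it absorbs this term. At a hyperbolic point we only need
one function, which does not depend on $\zeta$; a logarithmic barrier then
moves any other maximum to a face of lower codimension.

\section{Commutator constructions}\label{sec:comm}
We work at one frequency $1/h$ at a time, $0<h\leq1$, so no regularization
is needed. Put
$$
\bD v=(\bD_0v,\dots,\bD_kv)=(v,hD_1v,\dots,hD_kv),\qquad
\|v\|_h^2=\|v\|^2+\sum_{j=1}^n\|hD_jv\|^2.
$$
Write $\tau=(\sigma,\zeta)$, and for $t\in\RR^n$ let
$z\cdot t=(x_1e^{t_1},\dots,x_ke^{t_k},y+(t_{k+1},\dots,t_n))$. Consider
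operators
\begin{equation}\label{eq:op}
Av(z)=\int K(h,z,t)\,v(z\cdot ht)\,dt,
\end{equation}
where $K$ is smooth in $(h,z)\in[0,1]\times\XX$ with values in Schwartz
functions of $t$, and $z$ and $ht$ are bounded on its support. The
{\em symbol} of $A$ is the value at $h=0$ of
$\int Ke^{\imath t\cdot\tau}dt$. Its {\em microsupport} is the smallest
closed set of $(z,\tau)$ off which this integral vanishes to infinite order
at $h=0$. For $a\in C_c^\infty(\Tb^*\XX)$, let $\Op(a)=\Op_h(a)$ be given by
$$
K=(2\pi)^{-n}\chi_0(ht)\int e^{-\imath t\cdot\tau}a(z,\tau)\,d\tau,
$$
where $\chi_0\in C_c^\infty$ equals $1$ near $0$. It has symbol $a$ and
microsupport $\supp a$.

\begin{lemma}\label{lemma:calc}
Let $A$ be of the form \eqref{eq:op}, with symbol $a$.
\begin{enumerate}
\item Products and adjoints are of the same form. Their symbols are the
products and adjoints of the symbols, and their microsupports lie in those
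of the factors. If $a=0$, then $h^{-1}A$ is of the form \eqref{eq:op}. If
$g=1$ near the microsupport of $A$, then multiplying $A$ on either side by
$\Op(g)$ or $\Op(g)^*$ changes $K$ by $O(h^\infty)$.
\item $A\,x_jhD_{x_j}$ and $A\,hD_{y_j}$ are of the form \eqref{eq:op},
with symbols $a\sigma_j$ and $a\zeta_j$.
\item $[hD_j,A]=-\imath h(A_j+A_j'hD_j)$, where $A_j$ has symbol
$\pa_{z_j}a$, and $A_j'$ has symbol $\pa_{\sigma_j}a$ if $j\leq k$ and
vanishes otherwise. If $A$ is scalar and $B(z)$ is a smooth matrix, then
$\imath h^{-1}[A,B]$ has symbol
$\sum\pa_{\sigma_j}a\,x_j\pa_{x_j}B+\pa_\zeta a\cdot\pa_yB$.
\item $\|Av\|\leq C\|v\|$ and $\|Av\|_h\leq C\|\bD v\|$. If $A$ is scalar,
it acts on $V$ and on $V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels of a product and of an adjoint are
$$
\int K_1(h,z,t')K_2(h,z\cdot ht',t-t')\,dt',\qquad
e^{h(t_1+\dots+t_k)}K(h,z\cdot ht,-t)^*.
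$$
Taylor's formula in $h$ gives (i), since powers of $t$ become derivatives in
$\tau$. Integration by parts in $t$ gives (ii). The three operators in (iii)
have kernels $\pa_{z_j}K$, $\imath h^{-1}(e^{ht_j}-1)K$ and
$\imath h^{-1}(B(z\cdot ht)-B(z))K$. The bounds in (iv) follow from
Minkowski's inequality, (ii) and (iii). Finally, $z\mapsto z\cdot t$
preserves each face, so a scalar $A$ and its adjoint preserve $V$.
\end{proof}

In Section~\ref{sec:diff}, and only there, symbols also depend on a
parameter $\ep$, with supports in a fixed compact set and
$\pa^\alpha a=O(\ep^{-3-3|\alpha|})$. The products and square roots formed
below obey such bounds with a larger absolute constant in place of $3$. A
Taylor remainder of order $j\geq1$ in $h$ involves a number of derivatives
which is linear in $j$, and we compose a bounded number of operators. Such
a remainder is thus $O(h^j\ep^{-C'j})$, with $C'$ depending only on $n$. Fix
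$0<\kappa\leq1/10$ with $C'\kappa\leq1/4$, and put
\begin{equation}\label{eq:constants}
\ep=h^\kappa,\qquad\beta=1/256,\qquad\vartheta=\kappa\beta/2.
\end{equation}
For these symbols, each $O(h^j)$ in this section is to be read as
$O(h^{3j/4})$, which is always sufficient.

Call a function $e(h)$ {\em negligible} if $\int_0^{h_0}|e|\,dh/h<\infty$
for some $h_0>0$. We write $\simeq$ and $\preceq$ for $=$ and $\leq$ up to a
negligible function.

We need two standard properties of b-operators, neither of which involves
an equation. Let $\cH$ be $V$ or $V^*$. Let $b$ range over a bounded set of
scalar symbols of class $S^s$, with $z$ in a fixed compact set, so that
$\Op_1(b)$ is an ordinary b-quantization.
\begin{itemize}
\item If $s=0$, the operators $\Op_1(b)$ are uniformly bounded on $\cH$.
\item If the $b$ are supported in a fixed closed cone which misses the
order $s$ wave front set of $w\in\cH$, then $\Op_1(b)w$ is bounded in $\cH$.
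\end{itemize}
These are the $H^1$ boundedness of operators of order zero and the
microlocal parametrix construction; see \cite[Sections~2--3]{V1}. For $V^*$
one argues by duality. Note that the parametrix of an operator preserving
the boundary conditions also preserves them, if the inverse symbol is
quantized entry by entry.

\begin{lemma}\label{lemma:wf}
Let $a\in C_c^\infty(\Tb^*\XX\setminus o)$ be scalar and independent of $h$.
\begin{enumerate}
\item If $\supp a$ misses $\WFb^{-1,s}(f)$, then
$h^{-2s}\|\Op(a)f\|_{V^*}^2\simeq0$. If it misses $\WFb^{1,s}(u)$, then
$h^{-2s-2}\|\Op(a)u\|_h^2\simeq0$.
\item If $a\geq0$, $a(q)>0$ and $h^{-2s-2}\|\Op(a)u\|_h^2\simeq0$, then
$q\notin\WFb^{1,s}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The finite sums $\sum_{j\geq0}\pm2^{js}a(z,2^{-j}h\tau)$,
$1/2\leq h\leq1$, are bounded in $S^s$ and supported in the cone over
$\supp a$. Apply their quantizations to $w=u$ or $f$, average the squared
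norm over the signs, and integrate in $h$. The result is
\begin{equation}\label{eq:square}
\int_0^1h^{-2s}\|\Op(a)w\|_{\cH}^2\,\frac{dh}h<\infty.
\end{equation}
For $s=0$ the same argument bounds the integral by $C\|w\|^2_{\cH}$ for
every $w\in\cH$. Next, writing $a=\sum a_j\tau_j$ and using
Lemma~\ref{lemma:calc}, we get $\|\Op(a)v\|_h\leq Ch\|v\|_{H^1}$. Take
$v=\Op(g)u$, where $g=1$ near $\supp a$ and has slightly larger support, and
use \eqref{eq:square} for $g$.

(ii) Let $B_\delta=\int_\delta^1h^{-s}\Op(a)\,dh/h$. With $g$ as above,
$\Op(a)=\Op(g)^*\Op(a)+O(h^\infty)$. By the Cauchy--Schwarz inequality and
the case $s=0$ of \eqref{eq:square},
$$
|\langle w,B_\delta u\rangle|\leq
\int_0^1\|\Op(g)w\|_{V^*}\,h^{-s}\|\Op(a)u\|_{H^1}\frac{dh}h+C\|w\|_{V^*}
\leq C\|w\|_{V^*}
$$
for $w\in V^*$, uniformly in $\delta$. Hence $B_0u\in V$. The operator $B_0$
quantizes $\int_0^1h^{-s}a(z,h\tau)\,dh/h$. For large $\tau$ this is
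homogeneous of degree $s$, and positive in the direction of $q$.
\end{proof}

In each of the next three sections we have a point $q_0\in\Omega$ over the
origin, and must show that $q_0\notin Z$. Since $\WFb^{1,s}(u)$ is empty for
$s\leq0$, it suffices to make the following {\em inductive step}:
\begin{equation}\label{eq:step}
s\leq m,\quad q_0\notin\WFb^{1,s-\vartheta}(u)\quad\Longrightarrow\quad
q_0\notin\WFb^{1,s}(u).
\end{equation}
Assume the left side. Choose $g\in C_c^\infty(\Omega)$ whose support misses
$\WFb^{1,s-\vartheta}(u)$, with $g=1$ on an open neighborhood $U$ of $q_0$.
We may shrink $U$ freely, and may choose it anew at each step. Put
$$
u_h=h^{-s-1}\Op(g)u,\qquad F=h^{-s-1}\|\Op(g)f\|_{V^*},\qquad
Y=\|u_h\|_h+F+h.
$$
By Lemma~\ref{lemma:wf},
\begin{equation}\label{eq:apriori}
F^2\simeq0,\qquad h^{2\vartheta}Y^2\simeq0.
\end{equation}
If $A$ is scalar with compact microsupport in $U$, then inserting $\Op(g)$
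in front of $u$ and $f$ in $(Q+L)(u,Av)=\langle f,Av\rangle$ costs
$O(h^\infty)\|\bD v\|$. Thus
\begin{equation}\label{eq:eqn}
|h^2(Q+L)(u_h,Av)|\leq hF\|Av\|_h+O(h^\infty)\|\bD v\|,\qquad v\in V.
\end{equation}

For a quadratic symbol $E$ and a real scalar $a$, both compactly supported
in $U$, set
$$
\mu(E)=\re\sum_{i,j=0}^k\langle\Op(E_{ij})\bD_iu_h,\bD_ju_h\rangle,\qquad
N(a)=\|\bD\Op(a)u_h\|^2.
$$
Errors of size $O(h)Y^2$ are negligible by \eqref{eq:apriori}. In particular
$N(a)\simeq\mu(a^2\jx^2)$. Exchanging $\bD_i$ and $\bD_j$ in one term of
$\mu(E)$ also causes only such an error, so we need not symmetrize
coefficients.

\begin{prop}\label{prop:rules}
Let $a$ be real and scalar, and let $a$ and all arguments of $\mu$ be
supported in a fixed compact subset of $U$.
\begin{enumerate}
\item If $E\geq c\jx^2$ on $\supp a$ and $c'<c$ are real constants, then
$c'N(a)\preceq\mu(a^2E)$. Hence $|\mu(a^2E)|\preceq CN(a)$ if $E$ has
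bounded coefficients.
\item $\mu(apG)\simeq0$. Also $\mu((\sigma_j-x_j\xi_j)E)\simeq0$ if $E$ has
degree at most one in $\xi$.
\item If $|a|\leq1$, then $|\mu(\{pG,a^2\})|\preceq C_0N(a)$, with $C_0$
independent of $a$.
\item $\mu(E)\simeq0$ if $E$ has bounded coefficients supported in a fixed
compact subset of $U\setminus Z$.
\item If $a\geq0$ is independent of $h$, $a(q_0)>0$ and $N(a)\simeq0$, then
$q_0\notin\WFb^{1,s}(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The block matrix $S=a((E_{ij})-c')^{1/2}$ is smooth, and
$$
\mu(a^2E)-c'N(a)\simeq\|\Op(S)\bD u_h\|^2\geq0.
$$
With $A=\Op(a)$, it follows that
\begin{equation}\label{eq:full}
\|Au_h\|_h^2\simeq\mu\big(a^2(\jx^2+|\zeta|^2)\big)\preceq CN(a).
\end{equation}

(ii) We have $\mu(apG)\simeq\re h^2Q(u_h,Au_h)$, and this is $O(h)Y^2$ by
\eqref{eq:eqn}. The second claim follows from Lemma~\ref{lemma:calc}(ii).

(iii) Let $P=A^*A$, $B^{ij}=H^{ij}G$ and $w_i=hD_iu_h$. As $P$ is
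self-adjoint and $Q$ is Hermitian, $2\imath\im h^2Q(u_h,Pu_h)$ equals
$$
\sum_{i,j=1}^n\Big(\langle[P,B^{ij}]w_i,w_j\rangle
+\langle B^{ij}w_i,[hD_j,P]u_h\rangle
-\langle B^{ij}[hD_i,P]u_h,w_j\rangle\Big).
$$
By Lemma~\ref{lemma:calc}(ii),(iii), this is
$\imath h\mu(\{pG,a^2\})+O(h^2)Y^2$. Since each term of $L$ has at most one
derivative,
$$
|h^2L(u_h,Pu_h)|\leq Ch\|Au_h\|_h^2+O(h^2)Y^2.
$$
So \eqref{eq:eqn}, divided by $h$, gives
$$
|\mu(\{pG,a^2\})|\preceq C\|Au_h\|_h^2+\|Pu_h\|_h^2+F^2.
$$
Now use \eqref{eq:apriori}, \eqref{eq:full} and
$\|Pu_h\|_h^2\simeq\mu(a^4(\jx^2+|\zeta|^2))\preceq CN(a)$.

(iv), (v) For $a$ independent of $h$ we have
$Au_h=h^{-s-1}Au+O(h^\infty)$ in $H^1$. So (v) follows from \eqref{eq:full}
and Lemma~\ref{lemma:wf}(ii). For (iv), write $E=a^2E$ with such an $a$
supported in $U\setminus Z$, and use (i), Lemma~\ref{lemma:wf}(i) and
$s\leq m$.
\end{proof}

\section{Elliptic estimates}\label{sec:ell}
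\begin{prop}\label{prop:ell}
$Z\subset\dot\Sigma$.
\end{prop}

\begin{proof}
Let $q_0\in\Omega\setminus\dot\Sigma$ lie over the origin. If
$\sigma(q_0)=0$, then \eqref{eq:fiber} has no real zero, so one of
$E=\pm pG$ is positive definite at $q_0$. If $\sigma_j(q_0)\neq0$, then
$E=\lambda\sigma_j(\sigma_j-x_j\xi_j)G-pG$ is positive definite at $q_0$ for
large $\lambda$. In both cases Proposition~\ref{prop:rules}(i),(ii) gives
$N(a)\preceq C\mu(a^2E)\simeq0$ for $a$ supported close to $q_0$. By (v),
this proves \eqref{eq:step}.
\end{proof}

\section{Normal and tangential propagation}\label{sec:max}
Distances and balls in $\Tb^*\XX$ refer to the coordinates
$(x,y,\sigma,\zeta)$.

\begin{lemma}\label{lemma:comm}
Let $q_0\in\Omega$ lie over the origin, and let $\phi$ be smooth and real,
with $\phi\leq\phi(q_0)$ on $Z$ near $q_0$. Suppose that
$E=\pm\{pG,\phi\}+\lambda pG$ is positive definite at $q_0$ for some sign
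and some $\lambda\in\RR$. Then $q_0\notin Z$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:step}. Subtract $\phi(q_0)+|q-q_0|^2$ from $\phi$; this
does not change $E$ at $q_0$. If $U$ is small, then $E\geq2c\jx^2$ with
$c>0$ and $\phi<1/2$ on $U$, while $\phi<0$ on $Z\cap U\setminus\{q_0\}$.
Take $\theta\in C_c^\infty(U;[0,1])$ equal to $1$ near $q_0$. After adding a
small constant to $\phi$, we have $\phi(q_0)>0$, $\phi\leq1$ on $U$, and
$\phi<0$ on $Z\cap\supp d\theta$.

Let $\chi(t)=e^{-M/t}$ for $t>0$ and $\chi(t)=0$ for $t\leq0$. The functions
$a=\theta\chi(\phi)$ and $b=a/\phi$ are smooth and nonnegative, and
\begin{equation}\label{eq:comm}
\{pG,a^2\}=2Mb^2\{pG,\phi\}+\chi(\phi)^2\{pG,\theta^2\}.
\end{equation}
The support of the last term misses $Z$. So Proposition~\ref{prop:rules}
gives
$$
2McN(b)\preceq2M\mu(b^2E)\simeq\pm\mu(\{pG,a^2\})
\preceq C_0N(a)\preceq2C_0N(b).
$$
For $M>C_0/c$ we conclude that $N(b)\simeq0$, and $b(q_0)>0$.
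\end{proof}

\begin{prop}[Maximum principle]\label{prop:max}
Let $\phi$ be smooth and real near $q_0\in Z$, and suppose that $\phi|_Z$
has a local maximum at $q_0$. Then
$$
\min_{\Sigma_{q_0}}\sH_p\phi\leq0\leq\max_{\Sigma_{q_0}}\sH_p\phi.
$$
\end{prop}

\begin{proof}
We use induction on the codimension $k$ of the base point of $q_0$. Suppose
that $\pm\sH_p\phi>0$ on $\Sigma_{q_0}$ for one of the signs.

{\em Glancing points}, including all points with $k=0$. By \eqref{eq:fiber},
the block matrix of $-pG$ at $q_0$ is positive semidefinite, and its kernel
consists of the vectors $(1,\bar\xi)\otimes w$. By \eqref{eq:bracket}, the
Hermitian form of $\pm\{pG,\phi\}$ takes the value $\pm(\sH_p\phi)(Gw,w)$ on
such a vector, so it is positive definite on this kernel. Hence
$\pm\{pG,\phi\}-\lambda pG$ is positive definite for large $\lambda$, which
contradicts Lemma~\ref{lemma:comm}.

{\em Hyperbolic points.} With the same sign, let
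$\eta=\pm\sum_j(\bar\xi_jx_j-\sigma_j)$. At $q_0$ we have
$\pm\{p,\eta\}=2|\xi-\bar\xi|_0^2$. Thus $\pm\sH_p\eta=2\rho>0$ on
$\Sigma_{q_0}$, and
$$
\pm\{pG,\eta\}+pG=(\rho+|\xi-\bar\xi|_0^2)G
$$
is positive definite. By Lemma~\ref{lemma:comm}, $Z$ has points with
$\eta>0$ arbitrarily close to $q_0$.

Subtracting $|q-q_0|^2$, we may assume that the maximum of $\phi$ is strict.
Take a small closed ball $B\subset\Omega$ about $q_0$ such that
$\pm\sH_p\phi>0$ and $\pm\sH_p\eta>0$ on $\Sigma\cap\pi^{-1}(B)$. Let $S$ be
its bounding sphere. Choose $q_1\in Z\cap B$ with $\eta(q_1)>0$ and
$\phi(q_1)>\sup_{Z\cap S}\phi$. For small $\delta>0$, the function
$$
\phi_\delta=\phi+\delta\log\eta
$$
attains its maximum over $Z\cap B\cap\{\eta>0\}$ at a point $q_2\notin S$,
by comparison with $q_1$. Since $\eta=0$ on $\dot\Sigma\cap\{x=0\}$, the
base point of $q_2$ has codimension less than $k$. But
$\pm\sH_p\phi_\delta>0$ on $\Sigma_{q_2}$, contrary to the induction
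hypothesis.
\end{proof}

\section{Diffractive points}\label{sec:diff}
In this section $k=1$, and we use geodesic normal coordinates:
\begin{equation}\label{eq:normal}
p=r(x,y,\zeta)-\xi^2,\qquad\sH_p=-2\xi\pa_x-r_x\pa_\xi+\sH_r,
\end{equation}
where $\sH_r$ acts in $(y,\zeta)$. Apply the Gram--Schmidt process to the
frame, starting with the $dz_I$ which contain $dx$. This preserves $V$ and
the form of \eqref{eq:model}, and makes $G$ the identity near the origin.

A point of $\dot\Sigma$ is {\em diffractive} if $x=r=0$ and $r_x>0$. A ray
may creep along the boundary at such points, but a GBB may not. We therefore
need one more property of $Z$.

\begin{prop}\label{prop:diff}
Let $q_0\in Z$ be diffractive. For each sign, $q_0$ is a limit of points of
$Z$ at which $r>0$ and $\pm\sigma\geq0$.
\end{prop}

We would like to take $\phi=\pm\xi$ in Lemma~\ref{lemma:comm}. As $\xi$ is
not a function on $\Tb^*X$, we use $\sigma/(x+\ep)$ instead. Positivity is
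then lost only where $x$ and $r$ are $O(\ep)$, and the next lemma shows that
this region is negligible. With the constants \eqref{eq:constants}, put
$$
r_\ep=(r^2+\ep^2)^{1/2},\qquad\omega=(\ep/r_\ep)^\beta.
$$

\begin{lemma}\label{lemma:morawetz}
In the inductive step \eqref{eq:step} at a diffractive point, with $U$
small, $N(\theta\omega)\simeq0$ for every real $\theta\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
Without changing $r$ on $U$, we may assume that it is bounded with all its
derivatives on $[0,1]\times\RR^{2n-2}$ and that $2c\leq r_x\leq3c$ for some
$c>0$: cut off $r|_{x=0}$ and $r_x-r_x(q_0)$, and integrate in $x$.

Let $\hat e$ be the semiclassical Weyl quantization in $y$ of
$e(x,y,\zeta)$. For symbols with $\pa^\alpha e=O(\ep^{-|\alpha|})$ one has
$\|\hat e\|\leq\sup|e|+o(1)$, and $\hat e_1\hat e_2$ is the quantization of
$e_1e_2+\frac h{2\imath}\{e_1,e_2\}$ up to $O(h^2\ep^{-4})$
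\cite[Chapter~4]{Z}. Since $\Op(\theta)$ is a superposition of dilations in
$x$ followed by operators in $y$, also
$\hat e\Op(\theta)=\Op(e\theta)+O(h\ep^{-2})$; the error is $O(h)$ if $e$
does not depend on $\ep$. Let $R=\hat r$, and denote $\pa_x$ by a prime.
Then $R'\geq c$ for small $h$.

{\em Step 1: a strong form of the equation.} Let $v_0=\Op(\theta)u_h$. By
\eqref{eq:eqn} with $A=\Op(\theta)^*$,
$$
|\langle Rv_0,\varphi\rangle-\langle hv_0',h\varphi'\rangle|
\leq ChY\|\bD\varphi\|,\qquad\varphi\in V.
$$
By the Riesz theorem, this functional of $\varphi$ equals
$\langle\bD v_1,\bD\varphi\rangle$, where $v_1$ lies in the completion of
$V$ for the norm $\|\bD\,.\|$ and $\|\bD v_1\|\leq ChY$. Thus
$-h^2(v_0+v_1)''=Rv_0-v_1$, and each component of $v_0+v_1$ satisfies a
Dirichlet or a Neumann condition. Multiply $v_0+v_1$ by a cutoff in $x$
which is supported in $[0,1)$ and equals $1$ near $0$ and near $\supp v_0$.
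The product $v$ has the same boundary conditions, and
\begin{equation}\label{eq:ode}
\|h^2v''+Rv\|+\|\bD(v-v_0)\|\leq ChY.
\end{equation}

{\em Step 2: the weight.} Let $w=\hat\omega v$. It suffices to show that
$\|\bD w\|^2\leq C\ep^\beta Y^2$, because $\ep^\beta=h^{2\vartheta}$ and
$N(\theta\omega)\simeq\|\bD w\|^2$. Let $T$ and $\Gamma$ quantize
$\omega_x/\omega=-\beta rr_x/r_\ep^2$ and $r_\ep^{-1/2}$. Then
\begin{equation}\label{eq:T}
T=\Gamma T_0\Gamma+O(h^{1/2}),\qquad\|T_0\|\leq4\beta c.
\end{equation}
The Poisson bracket of $r$ and $\omega$ vanishes, so \eqref{eq:ode} gives
\begin{equation}\label{eq:w}
h^2w''+Rw=hf_1,\qquad\|f_1-2Thw'\|\leq CY.
\end{equation}
Now pair $h^2v''+Rv$ with $\widehat{e^2}v$, for $e=\omega$ and for
$e=\omega r_\ep^{-1/2}$. There is no boundary term, so
$\|\hat ehv'\|^2=\langle\widehat{re^2}v,v\rangle+O(h^{1/2})Y^2$. Since
$r\omega^2=\ep^{2\beta}rr_\ep^{-2\beta}$ and $|r/r_\ep|\leq1$, we obtain
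\begin{equation}\label{eq:kinetic}
\|hw'\|\leq C\ep^\beta Y,\qquad
\|\Gamma hw'\|^2\leq2\|w\|^2+Ch^{1/2}Y^2.
\end{equation}

{\em Step 3: the Morawetz identity.} Let $\Phi(x)=\tanh(x/\ell)$, where
$\ell^3=4h^2/c$. Pair \eqref{eq:w} with $2\Phi w'+\Phi'w$ and integrate by
parts. As $\Phi(0)=\Phi''(0)=0$,
\begin{multline*}
2\langle\Phi'hw',hw'\rangle
+\big\langle(\Phi R'-\tfrac12h^2\Phi''')w,w\big\rangle\\
=-\re\langle f_1,2\Phi hw'\rangle-\re\langle f_1,h\Phi'w\rangle
-\frac{h^2}\ell\re\langle w'(0),w(0)\rangle_{L^2_y}.
\end{multline*}
The left side is at least $\frac c4\|w\|^2$, since
$$
c\Phi-\tfrac12h^2\Phi'''=c\Phi+\tfrac c4(1-\Phi^2)(1-3\Phi^2)\geq\tfrac c4.
$$
By the boundary conditions,
$\langle w',w\rangle_{L^2_y}=\langle\hat\omega'v,\hat\omega v\rangle_{L^2_y}$
at $x=0$, and $\|v(0)\|_{L^2_y}^2\leq Ch^{-1}Y^2$. Also
$\|f_1\|\leq C\ep^{-1}Y$. So the last two terms on the right are
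$O(h^{1/3}\ep^{-1})Y^2$. As $\Phi$ commutes with $\Gamma$,
\eqref{eq:T}--\eqref{eq:kinetic} bound the first by
$$
16\beta c\|\Gamma hw'\|^2+C\ep^\beta Y^2
\leq\tfrac c8\|w\|^2+C\ep^\beta Y^2.
$$
Hence $\|w\|^2\leq C\ep^\beta Y^2$, and \eqref{eq:kinetic} completes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
Suppose that near $q_0$ the set $Z$ has no point with $r>0$ and
$\sigma\geq0$. We prove \eqref{eq:step}, which gives a contradiction. Put
$$
\nu=\frac\sigma{x+\ep},\qquad\psi=\frac x{x+\ep},
$$
and write $\equiv$ for equality modulo scalar multiples of $p$ and
multiples of $\sigma-x\xi$. The numerals (i)--(v) refer to
Proposition~\ref{prop:rules}.

First let $E$ have bounded coefficients, supported in a fixed compact subset
of $U$, and let $d>0$ be fixed. We claim that
\begin{equation}\label{eq:control}
\mu(E)\simeq0\quad\text{if}\quad\supp E\subset\{\nu^2-r\geq d\}
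\quad\text{or}\quad\supp E\subset\{\nu\geq d\}.
\end{equation}
Indeed, for small $d'>0$,
$$
0\equiv\nu^2-\psi^2\xi^2-(1+d')p\geq d'\jx^2
\quad\text{where }\nu^2-r\geq d/2.
$$
By (i) and (ii), $N(a)\simeq0$ for a cutoff $a$ supported in this region and
equal to $1$ on $\supp E$. This proves the first case. In the second, use a
cutoff in $r$ to split $E$ into parts supported in $r\leq d^2/2$ and in
$r\geq d^2/4$. The first case applies to one part, and (iv) to the other.

Next, $-\{p,\nu\}\equiv2\psi'\xi^2+r_x\psi$. Adding $\omega^2$ and
$(\psi'r/r_\ep-1)p$, we find
$$
-\{p,\nu\}+\omega^2\equiv\big(1+(2-r/r_\ep)\psi'\big)\xi^2
+\big(r_x\psi+\omega^2+\psi'r^2/r_\ep\big)-r.
$$
The three terms in the second parenthesis are nonnegative. The first is at
least $r_x/2$ if $x\geq\ep$, the second is at least $1/2$ if $|r|\leq\ep$,
and the third is at least $1/6$ in the remaining case. Let
$$
\phi=\delta+\nu-|q-q_0|^2,
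$$
with a constant $\delta$. Both $r$ and the coefficients of
$\{p,|q-q_0|^2\}$ vanish at $q_0$. So for small $U$ there is $c>0$,
independent of $\ep$, such that
$$
-\{p,\phi\}+\omega^2\equiv E_0\geq2c\jx^2\quad\text{on }U.
$$

Define $\theta$, $a$ and $b$ as in the proof of Lemma~\ref{lemma:comm},
choosing $0<\delta<1/2$ so that $|q-q_0|^2\geq2\delta$ on $\supp d\theta$.
The last term of \eqref{eq:comm} is then bounded and supported in
$\nu\geq\delta$, so \eqref{eq:control} applies to it. It also applies where
$\phi\geq1$, and $a\leq2b$ where $\phi\leq2$; hence $N(a)\preceq5N(b)$.
Since $\chi(t)/t$ is bounded, (i) and Lemma~\ref{lemma:morawetz} give
$\mu(b^2\omega^2)\simeq0$. Therefore
$$
2McN(b)\preceq2M\mu(b^2E_0)\simeq-\mu(\{p,a^2\})\preceq5C_0N(b),
$$
and $N(b)\simeq0$ for large $M$.

Finally, fix $\theta_0\geq0$ with $\theta_0(q_0)>0$, supported where
$\theta=1$, $|q-q_0|^2\leq\delta/4$ and $r\leq\delta^2/32$. Split
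$\theta_0^2\jx^2$ into parts supported in $|\nu|\leq\delta/2$ and in
$|\nu|\geq\delta/4$. On the support of the first, $b$ has a fixed positive
lower bound, so (i) applies. On that of the second,
$\nu^2-r\geq\delta^2/32$. Thus $N(\theta_0)\simeq0$, and (v) gives
\eqref{eq:step}.

For the other sign, replace $\nu$ by $-\nu$ and reverse the signs in front
of the brackets.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}
The equation plays no further role. As $\pi|_\Sigma$ is proper,
\eqref{eq:ray} is equivalent to the following condition, for all open sets
$O$, functions $\phi$ and constants $c$:
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{if }\sH_p\phi\geq c\text{ on }\Sigma\cap\pi^{-1}(O),\text{ then}\\
\phi(\gamma(t))-ct\text{ is nondecreasing while }\gamma\text{ stays in }O.
\end{gathered}
\end{equation}
So rays in a compact set are uniformly Lipschitz, and concatenations and
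uniform limits of rays are rays. At a glancing point, \eqref{eq:ray} for
$\pm\phi$ gives $(\phi\circ\gamma)'=\sH_p\phi$. In particular, over the
interior of $X$ the rays are the integral curves of $\sH_p$.

In the coordinates \eqref{eq:normal}, a ray has a unique lift to $\Sigma$
except at hyperbolic times. The definition of Melrose and Sj\"ostrand
\cite{MS}, \cite[Definition~24.3.7]{H} makes two demands. At a hyperbolic
time, $x>0$ just before and after, and $\xi$ has distinct one-sided limits.
At any other time the lift is differentiable, with derivative $\sH_p$ at
interior and diffractive points, and $\sH_r$ at the remaining glancing
points.

\begin{lemma}\label{lemma:gbb}
A ray is a GBB if and only if its diffractive times are isolated. Moreover,
let $\gamma$ be a uniform limit of rays $\gamma_j$. Suppose that each
diffractive point on $\gamma$ has a neighborhood in which, for large $j$,
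the diffractive times of $\gamma_j$ are isolated. Then $\gamma$ is a GBB.
\end{lemma}

\begin{proof}
At a diffractive time of a GBB we have $\dot\xi=-r_x\neq0$, so this time is
isolated. The converse is the case $\gamma_j=\gamma$ of the second claim,
which we now prove.

At a hyperbolic point $\sH_p\sigma=-2r<0$. Along any ray, $\sigma=x\xi$
therefore decreases strictly through $0$. So $x>0$ at nearby times, and
$\xi$ jumps from $\sqrt r$ to $-\sqrt r$, as required.

At a glancing time on the boundary, say $t=0$, the components $(x,y,\zeta)$
have the required derivatives; in particular $x=o(t)$. It remains to
consider $\xi$. Suppose first that $r_x\leq0$ at $t=0$. Off the countable
set of hyperbolic times, $\dot r=-2\xi r_x=r_x\dot x$. As $r$, $r_x$ and
$x\geq0$ are Lipschitz along the ray,
$$
\xi^2=r=xr_x-\int_0^tx\,dr_x\leq C|t|\max_{|t'|\leq|t|}x(t')=o(t^2).
$$
Thus $\dot\xi(0)=0$, as required.

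Suppose now that $r_x\geq c>0$ near $\gamma(0)$. For large $j$, the function
$x-ct^2$ is convex along $\gamma_j$ on a fixed interval about $0$. Indeed,
$\ddot x=2r_x$ in the interior, $\dot x$ jumps upward at hyperbolic times,
and $x$ is differentiable at the isolated diffractive times. Convexity
passes to $\gamma$, so $x>0$ on $\gamma$ for small $t\neq0$. There
$\dot\xi=-r_x$, and $\xi\to0$ as $t\to0$. Hence $\dot\xi(0)=-r_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ell}, $Z\subset\dot\Sigma$. Let $q_0\in Z$, and let
$B\subset\Omega$ be a closed coordinate ball about $q_0$. Let $C$ bound
$|\pi_*\sH_p|$ on $\Sigma\cap\pi^{-1}(B)$, and write the radius of $B$ as
$4CT$. Rays in $B$ have speed at most $C$.

{\em Step 1: each $q\in Z$ with $|q-q_0|<2CT$ is $\gamma(0)$ for a ray
$\gamma:[-T,T]\to Z$.} Fix a small step $\delta$ dividing $T$, and define
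$\mathsf z_i\in\RR^{2n}$ for $i\delta\leq T$, starting with $\mathsf z_0=q$.
Given $\mathsf z_i$, let $\mathsf q_i$ be a nearest point of $Z\cap B$. Then
$|\mathsf q_i-q|\leq2|\mathsf z_i-q|\leq2CT$, so $\mathsf q_i$ is not on the
bounding sphere of $B$. Hence $-|.-\mathsf z_i|^2$ has a local maximum on
$Z$ at $\mathsf q_i$. By Proposition~\ref{prop:max}, there is
$\alpha_i\in\Sigma_{\mathsf q_i}$ such that
$\mathsf v_i=\pi_*\sH_p(\alpha_i)$ satisfies
$(\mathsf z_i-\mathsf q_i)\cdot\mathsf v_i\leq0$. Put
$\mathsf z_{i+1}=\mathsf z_i+\delta\mathsf v_i$. Then
$$
|\mathsf z_{i+1}-\mathsf q_{i+1}|^2\leq|\mathsf z_{i+1}-\mathsf q_i|^2
\leq|\mathsf z_i-\mathsf q_i|^2+C^2\delta^2,
$$
so $|\mathsf z_i-\mathsf q_i|^2\leq C^2T\delta$. As $\delta\to0$, a
subsequence of these polygons converges uniformly to a curve in $Z$. It
satisfies \eqref{eq:mono}, because for $\phi$ extended smoothly to
$\RR^{2n}$,
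$$
\phi(\mathsf z_{i+1})-\phi(\mathsf z_i)=\delta\,\sH_p\phi(\alpha_i)+o(\delta)
$$
uniformly in $i$. For negative times use the other inequality of
Proposition~\ref{prop:max}.

{\em Step 2: the integral curve of $\sH_p$ through a diffractive point
$q\in Z$ stays in $Z$ until it returns to the boundary or leaves $\Omega$.}
By Proposition~\ref{prop:diff}, there are $q_j\to q$ in $Z$ with $r>0$ and
$\sigma\leq0$. Step 1, for a ball about $q$, gives forward rays in $Z$ from
the $q_j$, and they start with $\xi=-\sqrt r<0$. Since $\dot\xi=-r_x<0$ and
$\dot x=-2\xi>0$, they are integral curves of $\sH_p$ for a time independent
of $j$. Their limit is the forward integral curve from $q$, which therefore
starts in $Z$. It stays there by Step 1, since rays over the interior are
unique. The other sign of $\sigma$ gives the backward half.

{\em Step 3: each $q\in Z$ with $|q-q_0|<CT$ is $\gamma(0)$ for a GBB
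$\gamma:[-T,T]\to Z\cap B$.} The diffractive points of $Z\cap B$ form a
locally compact set. Exhaust it by compact sets $K_j$, each in the relative
interior of the next. There is $t_j>0$ such that the integral curves from
$K_j$ lie in $\Omega$ and over the interior of $X$ for $0<|t|\leq t_j$.

Starting from $q$, follow a ray in $Z$ until it first meets $K_j$, then
follow the integral curve for time $t_j$, and repeat. Do the same backward.
By Steps 1 and 2, this gives a ray $\gamma_j:[-T,T]\to Z\cap B$ which meets
$K_j$ finitely many times. A subsequence converges uniformly, and the limit
is a GBB by Lemma~\ref{lemma:gbb}.

{\em Step 4: $m=\infty$.} Given $q_0\in Z$, choose $B$ and $T$ as above.
The ball $B$ misses $\WFb^{-1,m'+1}(f)$ for all finite $m'$, and $q_0$ is a
limit of points $q_j\in\WFb^{1,m_j}(u)$ with $m_j<\infty$. Hence
$q_0\in\dot\Sigma$. For large $j$, Step 3 gives GBB through $q_j$, defined
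on $[-T,T]$, with values in $\WFb^{1,m_j}(u)\cap B\subset Z$. By
Lemma~\ref{lemma:gbb}, a subsequence converges to a GBB in $Z$ through
$q_0$.

{\em Step 5: maximal extension.} Now $m$ is arbitrary. By Zorn's lemma, each
point of $Z$ lies on a GBB in $Z$ which has no proper extension in $Z$. Its
interval of definition is open, by local existence and because
concatenations of GBB are GBB (Lemma~\ref{lemma:gbb}). If it had a proper
extension in $\dot\Sigma\cap\Omega$, we could add an endpoint, and this
would lie in $Z$ because $Z$ is closed in $\Omega$. So it is maximally
extended in $\dot\Sigma\cap\Omega$.
\end{proof}

\section{Other bundles and boundary conditions}\label{sec:other}
Differential forms entered only through Lemma~\ref{lemma:model}.
Theorem~\ref{thm:main} therefore holds for every problem which locally has
the form \eqref{eq:model}, with $V$ defined by the vanishing of specified
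components on specified boundary hypersurfaces. One may add to
\eqref{eq:box} any terms with smooth coefficients and at most one
derivative. One may also take $\nabla^*\nabla$ plus such terms on a
Hermitian bundle, with boundary values in subbundles which are locally
spanned by subsets of a single frame. This gives the variants
\cite[Theorems~7.1 and~8.1]{V3} as well.

\end{document}
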